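\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\bs}{\backslash}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Infinitely many Garside structures on braid groups]{Circular relations and infinitely many Garside structures on braid groups and spherical Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The braid group $B_n$ is the group of fractions of two well-known Garside monoids, the classical one and the dual one. Birman and Brendle asked whether there are others. We show that there are infinitely many for every $n\geq 3$, and that the same holds for every non-abelian Artin group of spherical type. The new monoids are obtained by gluing copies of the circular relation $stu=tus=ust$ onto a Garside structure with several objects, until a single object remains. The structure with several objects comes from the Dedekind--MacNeille completion of a modification of the classical prefix order.
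\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a finite set $\Sigma$ and a Coxeter matrix $(m_{s,t})_{s,t\in\Sigma}$, consider the presentation
\begin{equation}\label{Artin}
\Big\langle\, \Sigma \ \Big|\ \underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}\ \text{ for } s\neq t \text{ with } m_{s,t}<\infty\,\Big\rangle .
\end{equation}
It defines an Artin group $G$ and a monoid $G^+$. The group $G$ is of spherical type if the associated Coxeter group is finite, it is irreducible if the Coxeter graph is connected, and its rank is $|\Sigma|$. Type $A_{n-1}$ gives the braid group $B_n$. Much of what is known about these groups rests on the following result.

\begin{theorem}[\cite{Gar,BS,Del} and \cite{BKL,Bes03,BW}]
An Artin group $G$ of spherical type is the group of fractions of the Garside monoid $G^+$. It is also the group of fractions of a second Garside monoid, the dual braid monoid.
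\end{theorem}

Birman and Brendle asked whether $B_n$ has any other Garside structure \cite[Open Problem 10]{BB}. For $B_3$ a few more are known, for instance $\langle a,b\mid a^2=b^3\rangle$ and $\langle a,b\mid aba=b^2\rangle$ (see \cite{DP,PicT,EK}). The obvious analogue of the last monoid on more strands is not Garside, and Gobet showed that it is instead a quotient of a Garside monoid for a torus knot group \cite{Gob1} (see also \cite{Gob2}). As far as we know, no third Garside monoid has been found for $B_n$ with $n\geq4$.

The situation in rank two is quite different. In \cite{Hal}, Haladjian constructs two families of Garside monoids, indexed by pairs of coprime integers, whose group of fractions is always the circular group
\begin{equation}\label{circ}
G(3,3)=\langle s,t,u\mid stu=tus=ust\rangle .
\end{equation}
The relations of these monoids identify windows of a periodic word, and the Garside property is checked on triples of generators. By killing a generator, he also obtains infinitely many Garside monoids for each dihedral Artin group of even type. Thus relations of circular type can add many atoms to a Garside monoid while leaving its group unchanged. We prove a similar result in arbitrary rank.

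\begin{theorem}[Subsection \ref{SecEnd}]\label{Main}
Let $G$ be an irreducible Artin group of spherical type and of rank at least two. For every integer $k$, the group $G$ is the group of fractions of a Garside monoid with at least $k$ atoms.
\end{theorem}

This answers the question of Birman and Brendle for every number of strands.

\begin{corollary}
For every $n\geq3$, the braid group $B_n$ is the group of fractions of infinitely many pairwise non-isomorphic Garside monoids.
\end{corollary}

Direct products of Garside monoids are Garside, and $\Z^r$ is the group of fractions of only one Garside monoid up to isomorphism \cite[Section 2]{Pic}. We therefore obtain a dichotomy.

\begin{corollary}
Up to isomorphism, an Artin group of spherical type is the group of fractions of exactly one Garside monoid if it is abelian, and of infinitely many otherwise.
\end{corollary}

The proof has two parts. In the first one we work with Garside structures having several objects, which we call tables, and with their links, which record divisibility between simple elements. If three simple elements $s,t,u$ are far apart in the link, one can impose the relation \eqref{circ} on them, and add the windows of the periodic word $stustu\cdots$ as new simple elements. Repeating this operation gives the following.

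\begin{theorem}[Theorem \ref{Reduction}]
If a connected table has sufficiently many loops that are far apart in its link, and the complement of none of them is a factor of one of them, then its group is the group of fractions of Garside monoids with arbitrarily many atoms.
\end{theorem}

In high rank, the links of the classical and dual structures are too small for this theorem to apply. The second part of the proof produces a suitable table. We choose a long normal form path in $G$, give a common midpoint to many of its edges, and complete the resulting ordered set to a lattice. The main point is that the completion has finitely many $G$-orbits.

\begin{remark}
The monoids we construct are very large, and we do not control the lengths of their atoms. In particular, we do not decide whether $B_n$ has a third Garside monoid whose atoms are all half-twists.
\end{remark}

Several tools are borrowed from elsewhere. Tables are a special case of the Garside germs of \cite{Bes07} and \cite[Chapter VI]{DDGKM}. Garside structures were obtained from girth conditions on links by Haettel and Huang \cite{HH}, and from amalgams by Picantin \cite{Pic}. Normal forms containing both an atom and the complement of an atom were used by Calvez and Wiest \cite{CW1,CW2} to produce contracting elements. The inequalities of Proposition \ref{Tubes} are modelled on those of Behrstock \cite{Beh} and Bestvina, Bromberg and Fujiwara \cite{BBF}. Our finiteness argument is an order-theoretic analogue of the study of injective and Helly hulls in \cite{Lang,CCGHO}.

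Section \ref{SecTables} introduces tables and relates them to Garside monoids and to lattices. Section \ref{SecGlue} describes the gluing operation and the reduction to one object. Section \ref{SecTubes} constructs the paths we need in an Artin group. Section \ref{SecLattice} builds the completed lattice and proves Theorem \ref{Main}.

\section{Garside monoids and tables}\label{SecTables}

\subsection{Background on Garside monoids}

\begin{definition}
A monoid is \textbf{Garside} if it is cancellative, it has no non-trivial invertible element, any two elements have a left-lcm and a right-lcm, and it contains a \textbf{Garside element}, that is, an element whose left- and right-divisors coincide, are finite in number and generate the monoid.
\end{definition}

Such a monoid has Noetherian divisibility. It embeds in its group of fractions, which is torsion-free and has the same presentation (see \cite{Deh,DDGKM} and \cite[Section 2]{Pic}). We use the cube condition in its version for short relations.

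\begin{proposition}[{\cite[Proposition II.4.16]{DDGKM}}]\label{Cube}
Let $A$ be a set, let $1$ be the empty word, and let $\bs$ be an operation on $A\cup\{1\}$ with $a\bs a=a\bs1=1$ and $1\bs a=a$. Assume that
\[(a\bs b)\bs(a\bs c)=(b\bs a)\bs(b\bs c)\qquad\text{for all }a,b,c\in A.\]
Then the monoid $\langle A\mid a(a\bs b)=b(b\bs a)\rangle$ is left-cancellative and any two of its elements have a right-lcm. The right-lcm of $a,b\in A$ is $a(a\bs b)$.
\end{proposition}

\subsection{Tables}

\begin{definition}
A \textbf{table} $T$ consists of a finite set of objects, a finite set of arrows between them, two distinct loops $1_o,\Omega_o$ at each object $o$, an involution $a\mapsto a^*$ of the arrows which exchanges source and target and sends $1_o$ to $\Omega_o$, and a set of \textbf{triangles}. Triangles are triples $(a,b,c)$ of arrows forming a closed path, and their set is stable under cyclic permutations. If $(a,b,c)$ is a triangle, we say that $ab$ is \textbf{defined} and we write $ab=c^*$. We write $a\preceq b$ if $b=ac$ for some $c$. We require the following.

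(T1) The triple $(a,b,1_o)$, where $o$ is the source of $a$, is a triangle if and only if $b=a^*$.

(T2) Given $a$ and $b$, there is at most one triangle $(a,b,c)$.

(T3) If $ab$ and $(ab)c$ are defined, then so are $bc$ and $a(bc)$, and $a(bc)=(ab)c$.

(T4) For each object $o$, the relation $\preceq$ is a lattice order on the arrows with source $o$.
\end{definition}

We drop the index $o$ when it is clear. By rotating triangles, one sees that the partial product is cancellative, that the converse of (T3) holds, that $aa^*=\Omega$, and that $ac$ is defined if and only if $c\preceq a^*$. One also sees that $c=ab$ for some $a$ if and only if $c^*\preceq b^*$. Hence reversing all arrows and triangles gives another table.

\begin{definition}
An arrow is \textbf{proper} if it is neither $1$ nor $\Omega$. \textbf{Atoms} and \textbf{coatoms} are the minimal and maximal proper arrows, so that $a$ is an atom if and only if $a^*$ is a coatom. An arrow $x$ is a \textbf{factor} of $f$ if $f=uxv$ for some arrows $u,v$.

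The \textbf{link} $\Lambda(T)$ is the graph whose vertices are the proper arrows, two of them being adjacent if they are distinct and comparable for $\preceq$. The \textbf{ends} of a proper arrow $f$ are the vertices $f$ and $f^*$.

The groupoid $\cG(T)$ is generated by the arrows, with relations $1_o=\mathrm{id}$ and $a\cdot b=ab$ whenever $ab$ is defined. If it is connected, we say that $T$ is \textbf{connected} and we call the vertex group of $\cG(T)$ the \textbf{group} of $T$.
\end{definition}

In $\cG(T)$ we have $a\Omega=aa^*a=\Omega a$ for every arrow $a$.

\begin{lemma}\label{OneObject}
Let $T$ be a table with one object, and let $M$ be the monoid with the same presentation as $\cG(T)$. Then $M$ is a Garside monoid with group of fractions $\cG(T)$, and distinct atoms of $T$ are distinct atoms of $M$.
\end{lemma}

\begin{proof}
Let $A$ be the set of arrows other than $1$, and define $a\bs b$ by $a(a\bs b)=a\vee b$. The map $c\mapsto ac$ is an order isomorphism from $[1,a^*]$ onto $[a,\Omega]$. It follows that $(a\bs b)\bs(a\bs c)$ is the arrow $x$ with $(a\vee b)x=a\vee b\vee c$, which is symmetric in $a$ and $b$. The presentation of Proposition \ref{Cube} is equivalent to that of $M$, so $M$ is left-cancellative and has right-lcms. No relation of that presentation has an empty side, so $M$ has no non-trivial invertible element. Moreover, an arrow $a$ left-divides an arrow $b$ in $M$ if and only if $a\preceq b$; in particular, distinct arrows are distinct in $M$. The reversed table gives the symmetric statements.

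We show that a left-divisor $g$ of $\Omega$ is an arrow, by induction on the length of a word for $g$. Write $g=ag'$ with $a\in A$. By cancellation $g'$ left-divides $a^*$, hence $\Omega$. So $g'$ is an arrow with $g'\preceq a^*$, and $g$ is an arrow. The same holds on the right. Thus the left- and right-divisors of $\Omega$ are exactly the arrows, and the lemma follows.
\end{proof}

\subsection{The table of a lattice}

\begin{lemma}\label{LatticeTable}
Let $L$ be a lattice with finite intervals. Let $G$ be a group acting freely on $L$ by automorphisms, with finitely many orbits. Let $z\in G$ be central, and write $x+k$ for $z^kx$. Assume that for all $x,y\in L$ we have $x<x+1$, and $y\leq x+k$ for $k$ large. Then $L$ defines a connected table $T(L)$ with group $G$, as follows. The objects are the $G$-orbits in $L$, the arrows are the orbits of pairs $(x,y)$ with $x\leq y\leq x+1$, we set $(x,y)^*=(y,x+1)$, and the triangles come from the chains $x\leq y\leq y'\leq x+1$.
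\end{lemma}

\begin{proof}
The arrows issued from the orbit of $x$ are identified with the interval $[x,x+1]$, so the axioms are clear. We show that the natural functor $\cG(T(L))\to G\bs(L\times L)$ is an isomorphism.

Let $x<y$ and $h=y\wedge(x+1)$. If $h=x$, then $y\wedge(x+k)=x$ for all $k\geq 1$ by induction, which is absurd. So $h>x$, and $x$ is joined to $y$ by a path of arrows because $[x,y]$ is finite. This gives surjectivity.

Since $a^{-1}=a^*\Omega^{-1}$, every morphism is a path of arrows multiplied by a power of $\Omega^{-1}$. For injectivity, it is therefore enough to compare two paths of arrows that lift to chains from $x$ to $y$. We claim that such a chain $x\leq x_1\leq\dots\leq y$ can be transformed by the defining relations so as to begin with $(x,h)$. By induction on the number of steps, we may assume that the step following $x_1$ ends at $h'=y\wedge(x_1+1)$. As $x_1\leq h\leq h'$, we can split this step at $h$ and merge its first half with $(x,x_1)$. This proves the claim, and we conclude by induction on the size of $[x,y]$.
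\end{proof}

\section{Gluing circular relations}\label{SecGlue}

In this section we add relations of type \eqref{circ} to a table, and we use them to remove all objects but one.

\subsection{The gluing operation}

\begin{definition}
A \textbf{circuit} is a triple $(f_1,f_2,f_3)$ of proper arrows forming a closed path. The $f_i$ are its \textbf{sides}, and the three pairs of vertices $\{f_{i+1},f_i^*\}$, with indices taken modulo $3$, are its \textbf{corners}.
\end{definition}

\begin{proposition}\label{Glue}
Consider a finite family of circuits in a table $T$, and assume the following.

(H1) If $f$ and $f'$ are sides, possibly equal, then $f^*$ is not a factor of $f'$.

(H2) Each corner has a vertex which is at distance at least $7$, in $\Lambda(T)$, from the other vertex of this corner and from both vertices of every other corner.

\noindent Then there is a table $T'$ with the same objects, which contains the arrows and triangles of $T$, in which the circuits are triangles, and which has the following properties.

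(i) The groupoid $\cG(T')$ is the quotient of $\cG(T)$ by the relations $f_1f_2f_3=\Omega$.

(ii) An atom $x$ of $T$ is an atom of $T'$, unless $x^*$ is a factor of a side.

(iii) If all sides are atoms, then $\Lambda(T')$ is obtained from $\Lambda(T)$ by adding one edge for each corner.

(iv) There is a retraction $\rho$ from the vertices of $\Lambda(T')$ onto those of $\Lambda(T)$ such that, for every edge $\{x,y\}$ of $\Lambda(T')$, the vertices $\rho(x),\rho(y)$ are equal, or adjacent in $\Lambda(T)$, or both within distance $1$ of one and the same corner.
\end{proposition}

We first record two ways of enlarging a lattice.

\begin{lemma}\label{Enlarge}
Let $E$ be a finite lattice, and let $x,y$ be elements other than its bottom and top.

(i) Suppose that $x$ and $y$ are at distance at least $6$ in the comparability graph of $E$ deprived of its bottom and top. Then adding the relations $a<b$, for all $a\leq x$ and $b\geq y$, gives a lattice.

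(ii) Suppose that $x<y$, and let $E'$ be a finite lattice with at least two elements. Then identifying the bottom of $E'$ with $x$ and its top with $y$ gives a lattice.
\end{lemma}

\begin{proof}
It suffices to check that joins exist. In (i), the old join of $a$ and $a'$ is still their join, except possibly if one of them, say $a$, is below $x$ and is not the bottom, while $a'\not\leq x$. In that case the upper bounds are the elements above $a\vee a'$ or above $y\vee a'$. One of these two elements is the top, for otherwise $x,\,a,\,a\vee a',\,a',\,a'\vee y,\,y$ would be a path of length at most $5$. The other one is the join.

In (ii), joins within $E$ and within $E'$ are unchanged. The join of a new element $b$ with $a\in E$ is $b$ if $a\leq x$, and is $a\vee y$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Glue}]
If $f=ux^*v$, then $x=vf^*u$. So (H1) implies:
\begin{equation}\label{NoBoth}
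\text{there is no arrow $x$ such that $x$ and $x^*$ are both factors of sides.}
\end{equation}

\noindent\fbox{Construction:} For a given circuit, extend $(f_i)$ periodically to $i\in\Z$. Stack the intervals $[1,f_i]$, which we call \emph{pieces}, identifying the top of each piece with the bottom of the next one. The identified points are called \emph{joints}. We obtain an ordered set $\Theta$, with a shift $p\mapsto p+1$ that moves each piece up by three. Each point of $\Theta$ lies over an object, the target of the corresponding arrow.

A \emph{window} is a pair $p\leq q\leq p+1$, taken modulo the shift. It is \emph{inner} if $p$ and $q$ lie in one piece, and its label is then the arrow $p^{-1}q$ of $T$. It is \emph{outer} if $(q,p+1)$ is inner, and its label is then $(q^{-1}(p+1))^*$. These two cases exclude each other. Each remaining window is labelled by its own new arrow, called a \emph{diagonal}, and we set $(p,q)^*=(q,p+1)$.

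The arrows of $T'$ are those of $T$, which we call old, and the diagonals of all the circuits. The triangles of $T'$ are the old ones and the triples of labels of $(p,q),(q,r),(r,p+1)$, for all chains $p\leq q\leq r\leq p+1$. If one of these three windows is outer, then, up to shifts, the three points lie in one piece and the triangle is old. By \eqref{NoBoth}, a window is determined by its label and either of its two points. Axiom (T1) is clear.

\noindent\fbox{(T2):} Consider a triangle $(a,b,c)$ that is not old, coming from $p\leq q\leq r$. If $a$ or $b$ is a diagonal, then any triangle starting with $a,b$ comes from the same chain. Otherwise $(p,q)$ and $(q,r)$ are inner and lie in different pieces, and $q$ is a joint. Thus $b\preceq f_{i+1}$ and $f_i^*\preceq a^*$ for some corner, with $a$ and $b$ proper. By (H2) this corner is unique and $b\not\preceq a^*$ in $T$. So there is no other triangle starting with $a,b$.

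\noindent\fbox{(T3):} Consider triangles $(a,b,x^*)$ and $(x,c,d)$, not both old. It is enough to realise both of them by a single chain $p\leq q\leq r\leq s\leq p+1$, since the window $(q,s)$ then provides $bc$. This is immediate if $x$ is a diagonal. Suppose that $x$ is old and that the first triangle is not old; the other case is symmetric. The first triangle comes from a chain $p\leq q\leq r$ in which $(r,p+1)$ is inner, with label $x^*$. If the second triangle were not old, then $x$ would likewise label an inner window, against \eqref{NoBoth}. So $x^*=cd$ in $T$, and this factorisation gives a point $s$ between $r$ and $p+1$.

\noindent\fbox{(T4):} By (T3), the relation $\preceq$ of $T'$ is transitive. It is the union of the old order and of the orders on the labels of the windows $(p,q)$, for $p$ fixed and $q\in[p,p+1]$. Let $q_0$ be the first joint strictly above $p$, and let $q_1$ be the last joint strictly below $p+1$. Let $x_p$ and $y_p$ be the labels of $(p,q_0)$ and $(p,q_1)$. The points of $[p,q_0]$ give the old arrows below $x_p$. Those of $[q_1,p+1]$ give the old arrows above $y_p$. The points strictly between $q_0$ and $q_1$ give diagonals.

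If $p$ is not a joint, write $f_i=ux_p$ for the side of its piece. Then $y_p=u^*=x_pf_i^*$, so $x_p\prec y_p$ already in $T$. If $p$ is a joint, then $(x_p,y_p)=(f_{i+1},f_i^*)$ is a corner.

Hence the new order is obtained in two stages. First, we add the relation $f_{i+1}\prec f_i^*$ for each corner, one corner at a time. By (H1), two such relations never compose, so each new edge of the comparability graph has both its vertices within distance $1$ of the corner that creates it. By (H2), the two vertices of the next corner are then still at distance at least $6$, and Lemma \ref{Enlarge} (i) applies. Secondly, for each $p$ we insert the lattice $[q_0,q_1]$ between $x_p$ and $y_p$, and Lemma \ref{Enlarge} (ii) applies.

\noindent\fbox{Properties (i)--(iv):} In the quotient of $\cG(T)$ described in (i), send each window to the product of the inner labels along $\Theta$ from $p$ to $q$. This agrees with the old labels and respects all triangles, which gives (i). An old arrow $x$ acquires a new proper prefix only if $y_p\preceq x$ for some $p$, and then $x^*$ is a factor of a side. This gives (ii). If the sides are atoms, then every point is a joint and there are no diagonals, which gives (iii). For (iv), send each diagonal $(p,q)$ to $x_p$. On the labels of the windows starting at $p$, this map preserves the order if $p$ is not a joint, and takes its values within distance $1$ of a corner if $p$ is a joint.
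\end{proof}

\subsection{Reduction to one object}

We use two further operations on tables, for which the axioms are immediate.

To \textbf{add a free loop} at $o$ is to add two loops $t$ and $t^*$ at $o$, with no other new triangles than those required by (T1). This adds two isolated vertices to the link. It adds to the groupoid a generator $t$ whose only relation is $t\Omega=\Omega t$. If $f$ and $f'$ are loops at $o$ and we then glue the circuit $(f,f',t)$, the new relation eliminates $t$, so the group is unchanged.

To \textbf{merge} a table is to identify all its objects, all the arrows $1_o$ and all the arrows $\Omega_o$. This does not change the link.

\begin{theorem}\label{Reduction}
Let $r=5^8$. Let $T$ be a connected table with proper loops $f_1,\dots,f_{2r}$ at an object $o$. Assume that their $4r$ ends are pairwise at distance at least $10$ in $\Lambda(T)$, and that no $f_i^*$ is a factor of an $f_j$. Then, for every $k$, the group $G$ of $T$ is the group of fractions of a Garside monoid with at least $k$ atoms.
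\end{theorem}

\begin{proof}
\noindent\fbox{Step 1: loops that are atoms.} Add free loops $t_1,\dots,t_r$ at $o$ and glue the circuits $(f_{2i-1},f_{2i},t_i)$. Conditions (H1) and (H2) hold. Call $\Lambda_1$ the resulting link. Each $t_i$ is still an atom, and it is not a coatom since $t_i^*=f_{2i-1}f_{2i}$.

Consider a path of length at most $6$ in $\Lambda_1$ starting at $t_i$. By Proposition \ref{Glue} (iv), its image under $\rho$ stays in the union of $\{t_i\}$ and the ball of radius $7$ around $f_{2i}^*$, because it never comes within distance $1$ of another corner. The same holds for $t_i^*$, with the ball around $f_{2i-1}$. So the $2r$ ends of the $t_i$ are pairwise at distance at least $7$ in $\Lambda_1$.

\noindent\fbox{Step 2: many loops.} We enlarge the set $F=\{t_1,\dots,t_r\}$ by repeating the following move. Choose distinct $a,b\in F$, add a free loop $t$ at $o$, glue the circuit $(a,b,t)$, and put $t$ in $F$. By Proposition \ref{Glue} (iii), this adds to the link the vertices $t,t^*$ and the edges $\{b,a^*\}$, $\{t,b^*\}$, $\{a,t^*\}$.

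The \emph{load} of a loop of $F$ is the number of circuits of Step 2 of which it is a side. Let $H$ be the graph on the ends of the loops of $F$ whose edges are those added in Step 2, together with a \emph{rung} $\{x,x^*\}$ for each $x\in F$. By Step 1, a shortest path of length at most $6$ between two vertices of $H$ in the link uses only edges added in Step 2. We show that the moves can be chosen so that, at all times,

(a) the loops of $F$ are atoms, are not coatoms, and have load at most $4$;

(b) the two ends of each loop of $F$ are at distance at least $7$ in the link.

After $j$ moves there are $r+j$ loops and the total load is $3j$, so at least $r$ loops have load at most $3$. The graph $H$ has degree at most $5$, so at most $2\cdot5^7$ vertices are within $H$-distance $6$ of the ends of a given loop. We can therefore choose $a$ and $b$ of load at most $3$, with the ends of $a$ at $H$-distance at least $7$ from those of $b$. Then (a) gives (H1), and (b) together with this choice gives (H2). Property (a) is preserved by Proposition \ref{Glue} (ii).

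Suppose that after the move the ends of some $x\in F$ other than $t$ are at distance at most $6$. A shortest path between them avoids the leaves $t,t^*$ and uses the edge $\{b,a^*\}$. The rest of this path and the rung of $x$ then join $b$ to $a^*$ by a path of length at most $6$ in the previous graph $H$, which is impossible. For $x=t$, a path of length at most $6$ would give a path of length at most $4$ from $b^*$ to $a$. Before the move, $b^*$ would then have been within distance $4$ of one of $a,a^*,b$, which is also impossible. So (b) is preserved.

\noindent\fbox{Step 3: one object.} Perform enough moves to have $|F|\geq k$. Every arrow is a product of atoms, so we can choose atoms $e_v$, indexed by the objects $v\neq o$, which form a spanning tree of the set of objects. They are not loops, so their ends are vertices of $\Lambda_1$.

A vertex added in Step 2 that is within distance $6$ of $\Lambda_1$ is within $H$-distance $6$ of an end of some $t_i$. The number of such vertices is bounded independently of the number of moves, and $H$ has bounded degree. After enough moves, we can thus choose loops $a_v,b_v\in F$, for $v\neq o$, whose ends are at distance at least $7$ from each other and from $\Lambda_1$.

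Merge the table, and glue the circuits $(a_v,b_v,e_v)$. Each corner contains an end of $a_v$ or $b_v$, so (H2) holds. All sides are atoms, so (H1) says that no $f^*$ is a side when $f$ is a side. This holds because $a_v$ and $b_v$ are not coatoms, and because the $e_v$ form a tree.

Identifying the objects of a connected groupoid with vertex group $G$ gives the free product of $G$ with the free group on a spanning tree, here on the $e_v$. Identifying the arrows $\Omega_v$ adds the relations $e_v\Omega_o=\Omega_oe_v$. Finally, the circuits add the relations $e_v=(a_vb_v)^{-1}\Omega_o$, whose right-hand sides lie in $G$. As $\Omega_o$ is central in $G$, the group of the final table is $G$. The loops of $F$ are still atoms by Proposition \ref{Glue} (ii), and Lemma \ref{OneObject} finishes the proof.
\end{proof}

\section{Tubes in Artin groups of spherical type}\label{SecTubes}

From now on, $G$ is as in Theorem \ref{Main}. In this section we construct a $G$-invariant family of long paths which have short mutual overlaps and which attract geodesics.

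\subsection{Notation and a word in normal form}

We recall standard facts (see \cite{BS,Del} and \cite[Chapter IX]{DDGKM}). The prefix order, defined by $x\preceq y$ if $x^{-1}y\in G^+$, is a lattice order on $G$ with finite intervals. Let $\Delta$ be the Garside element of $G^+$. Conjugation by $\Delta$ is an automorphism $\varphi$ of order $\varepsilon\in\{1,2\}$ which permutes $\Sigma$. We set
\[z=\Delta^\varepsilon,\qquad N=\ell(z),\]
where $\ell:G\to\Z$ sends $\Sigma$ to $1$. Note that $\ell(\Delta)\geq3$. We fix $a\in\Sigma$, with $\varphi(a)\neq a$ if $\varepsilon=2$.

A \emph{letter} is a divisor $s$ of $\Delta$ other than $1$ and $\Delta$. Let $\mathrm L(s)$ and $\mathrm R(s)$ be the sets of elements of $\Sigma$ dividing $s$ on the left and on the right. For $\partial s=s^{-1}\Delta$ we have $\mathrm L(\partial s)=\Sigma\setminus\mathrm R(s)$ and $\mathrm R(\partial s)=\Sigma\setminus\varphi(\mathrm L(s))$. A letter is a \emph{coatom} if it has length $\ell(\Delta)-1$. We say that a sequence of letters $s_1,s_2,\dots$ is \emph{matched} if $\mathrm R(s_i)=\mathrm L(s_{i+1})$ for all $i$. Such a sequence is both a left and a right normal form.

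\begin{lemma}\label{Word}
There is a sequence of letters $W$ which contains a coatom, whose first and last letters differ from $a$, and such that $a,W,a$ is matched.
\end{lemma}

\begin{proof}
The Coxeter graph is a tree with at least two vertices. Let $\Sigma',\Sigma''$ be the two classes of its bipartition. Set $I_0=\{a\}$, and let $I_{t+1}$ be the set of neighbours of the vertices of $I_t$. Each $I_t$ is contained in one class, and for $t$ large the sets $I_t$ are alternately $\Sigma'$ and $\Sigma''$. Let $u_t$ be the product of the elements of $I_{t-1}$ followed by those of $I_t$. It is a product of distinct generators, hence a letter. We have $\mathrm L(u_t)=I_{t-1}$ and $\mathrm R(u_t)=I_t$, because each vertex of one of these two sets has a neighbour in the other. Put $u_0=a$, and choose $t,t'\geq1$ with $I_t=\Sigma'$ and $I_{t'}=\Sigma''$. The sequence
\[u_0,\ u_1,\ \dots,\ u_t,\ \partial u_{t'},\ \varphi(\partial u_{t'-1}),\ \dots,\ \varphi^{t'}(\partial u_0)\]
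is matched and ends with a coatom. Let $Y$ be this sequence without $u_0$. The anti-automorphism of $G^+$ fixing $\Sigma$ exchanges $\mathrm L$ and $\mathrm R$. We take for $W$ the sequence $Y$ followed by its image under this anti-automorphism, read backwards.
\end{proof}

\subsection{Projections onto tubes}

Let $J$ be an integer larger than $N+2$ and larger than the number of letters of $W$. Writing $a^{(i)}$ for $i$ copies of the letter $a$, consider the matched sequence
\begin{equation}\label{TubeWord}
(s_1,\dots,s_m)=\big(a^{(J+1)},W,a^{(J+2)},W,\dots,a^{(2J)},W\big),
\end{equation}
and set $x_i=s_1\cdots s_i$. We have $m\geq J^2$, and any $3J$ consecutive letters include both $a$ and a coatom.

\begin{definition}
For $g\in G/\langle z\rangle$, the \textbf{tube} $\tau_g$ is the set $g\{x_0,\dots,x_m\}\langle z\rangle$. Tubes with different indices are regarded as distinct. For $x,y\in G$ we set
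\[d_0(x,y)=\min\{k\in\Z: x\preceq yz^k\},\qquad |x,y|_0=Nd_0(x,y)+\ell(y)-\ell(x).\]
\end{definition}

Thus $|x,y|_0$ is the least length of a positive word leading from $x$ to the coset $y\langle z\rangle$. Both functions satisfy the triangle inequality, but they are not symmetric.

\begin{proposition}\label{Tubes}
Let $\theta=30NJ$. For each tube $\tau=\tau_g$ there is a map $\pi_\tau:G\to\{0,\dots,m\}$, constant on the cosets of $\langle z\rangle$ and with $\pi_\tau(gx_i)=i$, such that the following hold. We write $d_\tau(x,y)=|\pi_\tau(x)-\pi_\tau(y)|$ and $\bar x=gx_{\pi_\tau(x)}$.

(i) For $x,y\in\tau$ we have $d_\tau(x,y)\leq|x,y|_0\leq Nd_\tau(x,y)$.

(ii) If $d_\tau(x,y)\geq\theta$, or if $x$ or $y$ lies in $\tau$, then
\[|x,y|_0\geq|x,\bar x|_0+|\bar x,\bar y|_0+|\bar y,y|_0-\theta.\]

(iii) If $\tau'\neq\tau$ and $x,y\in\tau'$, then $d_\tau(x,y)\leq\theta$.

(iv) If $\tau'\neq\tau$, $x\in G$, $y\in\tau$ and $y'\in\tau'$, then $d_\tau(x,y')\leq\theta$ or $d_{\tau'}(x,y)\leq\theta$.
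\end{proposition}

The proof uses the finer function $\delta(x,y)=\min\{k\in\Z:x\preceq y\Delta^k\}$, for which $d_0=\lceil\delta/\varepsilon\rceil$. It satisfies the triangle inequality, and $\delta(x\Delta^i,y\Delta^j)=\delta(x,y)+i-j$. Since \eqref{TubeWord} is a left and a right normal form, we have $\delta(x_i,x_j)=\max(i-j,0)$ and
\begin{equation}\label{NF}
x_j\wedge x_i\Delta^t=x_{i+t},\qquad x_i\vee x_j\Delta^{-t}=x_{j-t}\qquad(0\leq t\leq j-i).
\end{equation}

\begin{lemma}\label{Gate}
There are maps $\alpha,\beta:G\to\{0,\dots,m\}$, constant on the cosets of $\langle\Delta\rangle$, with $\alpha(x_i)=\beta(x_i)=i$ and $|\alpha-\beta|<3J$, such that
\begin{equation}\label{Exact}
\delta(x,y)=\delta(x,x_{\alpha(x)})+\delta(x_{\alpha(x)},x_{\beta(y)})+\delta(x_{\beta(y)},y)
\end{equation}
whenever $|\alpha(x)-\alpha(y)|\geq6J$, or one of $x,y$ lies in $\tau_1$.
\end{lemma}

\begin{proof}
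From $i$ to $i+1$, the function $i\mapsto\delta(x,x_i)$ drops by $0$ or $1$. By the first identity of \eqref{NF}, applied with $j=i+2$ and $t=1$, if it drops at step $i+1$ then it drops at step $i$. So there is $\alpha(x)$ such that it drops exactly at the steps $i<\alpha(x)$. By the second identity, there is likewise $\beta(y)$ such that $i\mapsto\delta(x_i,y)$ rises by $1$ at the steps $i\geq\beta(y)$ and is constant before. For all $i$ we get
\begin{equation}\label{Half}
\begin{aligned}
\delta(x,x_i)&=\delta(x,x_{\alpha(x)})+\delta(x_{\alpha(x)},x_i),\\
\delta(x_i,y)&=\delta(x_i,x_{\beta(y)})+\delta(x_{\beta(y)},y).
\end{aligned}
\end{equation}
This proves \eqref{Exact} when $x$ or $y$ lies in $\tau_1$. We claim that
\begin{equation}\label{Pass}
\delta(x,y)=\delta(x,x_i)+\delta(x_i,y)
\end{equation}
if $s_{i+1}=a$ and $\beta(y)\leq i<\alpha(x)$, and also if $s_{i+1}$ is a coatom and $\alpha(x)\leq i<\beta(y)$. After multiplying $x$ and $y$ by powers of $\Delta$, we may assume that $\delta(x,x_i)=1$ and $\delta(x_i,y)=0$. We must then show that $x\not\preceq y$. In the first case, $x\preceq x_{i+1}$ and $x\not\preceq x_i$. As $x_{i+1}$ covers $x_i$, we get $x\vee x_i=x_{i+1}$, while $x_i\preceq y$ and $x_{i+1}\not\preceq y$. In the second case, $x\preceq x_i\Delta$ and $x\not\preceq x_{i+1}$. As $x_i\Delta$ covers $x_{i+1}$, we get $x\vee x_{i+1}=x_i\Delta$, while $x_{i+1}\preceq y$ and $x_i\Delta\not\preceq y$. The claim follows.

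For $y=x$, equation \eqref{Pass} forces $x\in x_i\langle\Delta\rangle$, hence $\alpha(x)=\beta(x)=i$, which contradicts both hypotheses of the claim. So $|\alpha(x)-\beta(x)|<3J$. If $|\alpha(x)-\alpha(y)|\geq6J$, the claim therefore applies to some $i$. Then \eqref{Exact} follows from \eqref{Pass}, \eqref{Half} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Tubes}]
Set $\pi_{\tau_g}(x)=\alpha(g^{-1}x)$. We may assume that $\tau=\tau_1$.

\noindent\fbox{(i)} Multiplying $y$ on the right by a generator changes $\delta(x,y)+\delta(y,x)$ by at most $1$, which gives the lower bound. A step along the tube costs at most $N$ in either direction, which gives the upper bound.

\noindent\fbox{(ii)} In \eqref{Exact}, passing from $\delta$ to $|\cdot,\cdot|_0$ costs at most $2N$, and replacing $\beta(y)$ by $\alpha(y)$ costs at most $6NJ$. So (ii) holds with error $8NJ$ as soon as $d_\tau(x,y)\geq6J$ or one of $x,y$ lies in $\tau$.

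\noindent\fbox{(iii)} We prove the bound $15J$. Let $\tau'=\tau_g$ and $x'_i=gx_i$. Suppose that $p<q$ and that $\alpha(x'_p)$ and $\alpha(x'_q)$ differ by at least $15J$. By \eqref{Exact}, there is an interval of at least $9J$ steps in which every $x_i$ satisfies \eqref{Pass} both for $(x'_p,x'_q)$ and for $(x'_q,x'_p)$. Multiplying such an $x_i$ by a power of $\Delta$, we obtain an element $y$ with $x'_p\preceq y\preceq x'_q$ and $\delta(x'_q,y)+\delta(y,x'_p)=q-p$. For $t=\delta(y,x'_p)$, the identities \eqref{NF} give $x'_{p+t}\preceq y\preceq x'_{p+t}$.

Hence, on this interval, $x_i=x'_{\kappa(i)}\Delta^{k(i)}$ for some integers $\kappa(i)$ and $k(i)$. Moreover $|\kappa(i)-\kappa(j)|=|i-j|$, as both sides are equal to $\delta(x_i,x_j)+\delta(x_j,x_i)$. The interval contains a full run $a^{(J+j)}$ of \eqref{TubeWord} together with its two neighbouring letters.

If $\kappa$ is decreasing, this run corresponds to more than $J$ consecutive coatoms in \eqref{TubeWord}, which is impossible. So $\kappa$ is increasing. Then $k(i)$ is a constant $k$, and the run corresponds to a maximal run of the letter $\varphi^k(a)$ of the same length. The only maximal runs longer than $J$ consist of the letter $a$, and they have distinct lengths. So $\varepsilon$ divides $k$ and $\kappa(i)=i$. We get $x_i=gx_i\Delta^k$, hence $g\in\langle z\rangle$ and $\tau'=\tau$.

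\noindent\fbox{(iv)} Suppose that both quantities exceed $\theta$. Let $\bar x\in\tau$ and $\bar x'\in\tau'$ be the projections of $x$. By the bound $15J$, we have $d_\tau(x,\bar x')>\theta-15J$. By (i) and the sharper form of (ii), it follows that
\[|x,\bar x'|_0\geq|x,\bar x|_0+\theta-15J-8NJ>|x,\bar x|_0.\]
Exchanging the two tubes gives the opposite inequality, a contradiction.
\end{proof}

\section{A lattice with a large link}\label{SecLattice}

In this section we construct a table with group $G$ to which Theorem \ref{Reduction} applies.

\subsection{The ordered set}

Let $S=200N\theta$. Each run of $a$'s in \eqref{TubeWord} contains an index $i$ such that $N$ divides $\ell(x_i)$ and $s_{i+1}=s_{i+2}=a$. We can thus choose such indices $i_1<\dots<i_K$ with consecutive differences between $S$ and $2S$, and such that every index is within $2S$ of one of them. As $m\geq J^2$ and $S=6000N^2J$, the number $K$ tends to infinity with $J$. We fix $J$ so that
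\begin{equation}\label{ChoiceK}
K\geq 576\,N\cdot5^8.
\end{equation}
Let $q_j$ be the element of $x_{i_j}\langle z\rangle$ with $\ell(q_j)=0$.

\begin{definition}
Let $c$ be a new symbol and let $P=G\sqcup Gc$, a free $G$-set with two orbits. Write $x+k$ for $z^kx$, and set $\ell(gc)=\ell(g)+\frac12$. We call $gc$ a \textbf{cone point} of the tube $\tau_g$. We make $P$ a directed graph with edges
\[g\to gs,\qquad gq_j\to gc,\qquad gc\to gq_ja,\qquad gq_ja^2\to gc+1,\]
for $g\in G$, $s\in\Sigma$ and $1\leq j\leq K$. We write $x\leq y$ if there is a directed path from $x$ to $y$.
\end{definition}

The function $\ell$ increases along every edge, and we call this increase the length of the edge. So $\leq$ is a $G$-invariant partial order, and it extends $\preceq$. Every edge $x\to y$ satisfies $y\leq x+1$, because $q_j<c<q_ja\leq q_j+1$. In particular $x<x+1$. For $u,v,x\in P$ we set
\begin{gather*}
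d(u,v)=\min\{k\in\Z:u\leq v+k\},\qquad |u,v|=Nd(u,v)+\ell(v)-\ell(u),\\
D(u,v)=d(u,v)+d(v,u),\qquad e(u,x,v)=d(u,x)+d(x,v)-d(u,v)\geq0 .
\end{gather*}
We define $D_0$ and $e_0$ on $G$ in the same way from $d_0$, and we note that $d\leq d_0$. The \emph{defect} $e$ and the pseudo-metric $D$ are invariant under shifts of each variable, and adjacent vertices are at $D$-distance $1$.

The number $|u,v|$ is the length of a shortest directed path from $u$ to $v$ in the locally finite graph $P/\langle z\rangle$. We call such a path a \textbf{geodesic}. The point $x$ lies on a geodesic from $u$ to $v$ if and only if $e(u,x,v)=0$. Since $|u,v|+|v,u|=ND(u,v)$, the $D$-balls are finite modulo shifts.

\subsection{Geodesics}

A geodesic between two elements $u,v\in G$ is \textbf{clean} if it contains the least possible number of cone points. Let $\tau^1,\dots,\tau^k$ be the tubes of these cone points, in order; they are distinct. Let $p_i,p'_i\in\tau^i$ be the vertices just before and just after the $i$-th cone point, and set $p'_0=u$ and $p_{k+1}=v$. The \textbf{segments} of the geodesic are its parts from $p'_i$ to $p_{i+1}$. Along them $d$ agrees with $d_0$.

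\begin{lemma}\label{Clean}
For a clean geodesic from $u$ to $v$, the following hold.

(i) We have $d_{\tau^i}(u,v)\geq98\theta$ for $1\leq i\leq k$.

(ii) For any other tube $\tau$, some segment, say from $x$ to $y$, satisfies $d_\tau(u,x)\leq\theta$ and $d_\tau(y,v)\leq\theta$.
\end{lemma}

\begin{proof}
(i) The two edges through the $i$-th cone point belong to different indices $j$, since otherwise they could be replaced by a path of the same length in $G$. So $d_{\tau^i}(p_i,p'_i)\geq S-1$. Let $x=p'_{i-1}$, $y=p_{i+1}$ and $h=d_{\tau^i}(x,y)$. Projecting onto $\tau^i$, we have
\[|x,p_i|_0+|p'_i,y|_0\leq|x,y|\leq|x,\bar x|_0+|\bar x,\bar y|_0+|\bar y,y|_0 .\]
By Proposition \ref{Tubes} (i) and (ii), this gives
\[Nh\geq|\bar x,\bar y|_0\geq|\bar x,p_i|_0+|p'_i,\bar y|_0-2\theta\geq S-1-h-2\theta .\]
Hence $h\geq100\theta$. Next, $d_{\tau^i}(u,p'_{i-1})\leq\theta$ by induction on $i$. Indeed this is trivial for $i=1$. If it holds for $i-1$, then $d_{\tau^{i-1}}(u,p_i)\geq99\theta$, and Proposition \ref{Tubes} (iv) gives it for $i$. Symmetrically $d_{\tau^i}(p_{i+1},v)\leq\theta$, and (i) follows.

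(ii) Let $w\in\tau$. By (i), one of $d_{\tau^i}(u,w)$ and $d_{\tau^i}(v,w)$ exceeds $\theta$. By Proposition \ref{Tubes} (iv), the whole of $\pi_\tau(\tau^i)$ is then within $\theta$ of $\pi_\tau(u)$, or within $\theta$ of $\pi_\tau(v)$. In the sequence $u,\tau^1,\dots,\tau^k,v$, some term of the first kind is followed by a term of the second kind.
\end{proof}

We say that a tube $\tau$ \textbf{separates} $u$ from $v$ if $d_\tau(u,v)\geq3\theta$.

\begin{corollary}\label{Geod}
There is an integer $C$, which bounds the $D_0$-diameter of the tubes, such that the following hold for all $u,v,x\in G$.

(i) If $\tau$ separates $u$ from $v$ and $y\in\tau$, then $e(u,y,v)\leq C$ and $e_0(u,y,v)\leq C$.

(ii) If $d_\tau(u,v)>5NS$, then some geodesic from $u$ to $v$ passes through the cone point of $\tau$.

(iii) There are $p,q\in G$, in this order on a geodesic from $u$ to $v$, with $d(p,q)=d_0(p,q)$, and such that $e(u,p,x)$, $e_0(u,p,x)$, $e(x,q,v)$ and $e_0(x,q,v)$ are at most $C$.
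\end{corollary}

\begin{proof}
Take a clean geodesic from $u$ to $v$, and let $\tau$ separate $u$ from $v$. Either the geodesic passes through the cone point of $\tau$, or Proposition \ref{Tubes} (ii) applies to the segment given by Lemma \ref{Clean} (ii). In both cases some point of $\tau$ has bounded defect $e$. The same holds for $e_0$ by Proposition \ref{Tubes} (ii). The tubes have bounded diameter, so (i) follows.

Suppose that the geodesic avoids the cone point of $\tau$, and let its segment from $y$ to $y'$ be given by Lemma \ref{Clean} (ii). We have $|y,y'|_0=|y,y'|\leq|y,\bar y|_0+|\bar y,\bar y'|+|\bar y',y'|_0$. By Proposition \ref{Tubes} (i) and (ii), this gives $|\bar y,\bar y'|\geq d_\tau(u,v)-3\theta$. On the other hand, going through the cone point shows that $|\bar y,\bar y'|\leq4NS+N+1$. So $d_\tau(u,v)\leq5NS$, which proves (ii).

By Lemma \ref{Clean} (i), each $\tau^i$ separates $u$ from $x$, or separates $x$ from $v$. So there is a segment which starts at $u$ or on a tube of the first kind, and which ends at $v$ or on a tube of the second kind. Its endpoints satisfy (iii), by (i).
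\end{proof}

\subsection{The completion has finitely many orbits}

Let $L$ be the set of subsets of $P$ which are non-empty, bounded above, and equal to the set of lower bounds of their set of upper bounds. Ordered by inclusion, it is the Dedekind--MacNeille completion of $P$ without its top and bottom \cite{Mac}. It is a lattice containing $P$. Each of its elements is the join of the elements of $P$ below it, and the meet of those above it. The action of $G$ extends to $L$, and $d$ and $D$ extend by the same formulas. For $\xi\in L$ and $x\in P$ we have $\xi<\xi+1$ and
\begin{equation}\label{Tight}
d(\xi,x)=\max_{u\in P}\big(d(u,x)-d(u,\xi)\big),\qquad d(x,\xi)=\max_{v\in P}\big(d(x,v)-d(\xi,v)\big).
\end{equation}

\begin{proposition}\label{Finite}
The intervals of $L$ are finite, and $G$ acts freely on $L$ with finitely many orbits.
\end{proposition}

We need two lemmas. The first one will keep $L$ at bounded distance from $G$, and the second one will make $L$ locally finite.

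\begin{lemma}\label{Descent}
There are integers $H$ and $R$ with the following property. Let $x\in G$, and let $U,V$ be non-empty subsets of $G$ with $e(u,x,v)\geq H$ for all $u\in U$ and $v\in V$. Then there are $x'\in G$ and integers $\mu,\nu\leq R$ with $\mu+\nu\geq1$, such that $d(x,x')\leq R$, $d(x',x)\leq R$ and
\[d(u,x')\leq d(u,x)-\mu\quad(u\in U),\qquad d(x',v)\leq d(x,v)-\nu\quad(v\in V).\]
\end{lemma}

\begin{proof}
Let $A=2C+1$. Let $A_1\geq0$ be an integer bounding $d_0-d$ on the pairs of elements of $G$ at $D$-distance at most $A+C$. Set
\[B=A+2A_1,\qquad R=B+C,\qquad H=B+4A_1+5C+1.\]
A tube is \emph{near} if its $D$-distance to $x$ is less than $A$, and \emph{far} if this distance is greater than $B$.

\noindent\fbox{Case 1:} Some tube $\tau$, which is neither near nor far, satisfies $d_\tau(x,w)\geq98\theta$ for some $w\in U\cup V$.

Choose $x'\in\tau$ with $A\leq D(x,x')\leq B$, shifted so that $d(x,x')=0$. If $\tau$ separated some $u\in U$ from some $v\in V$, then Corollary \ref{Geod} (i) would give $e(u,x,v)\leq D(x,x')+C<H$. So all points of $U\cup V$ project within $6\theta$ of $\pi_\tau(w)$, and $\tau$ separates each of them from $x$. By Corollary \ref{Geod} (i), we can take $\mu=d(x',x)-C$ and $\nu=d(x,x')-C$.

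\noindent\fbox{Case 2:} There is no such tube.

For each $v\in V$, fix a clean geodesic from $x$ to $v$. By Lemma \ref{Clean} (i), each of its cone points belongs to a near or a far tube. Let $v^\flat$ be the vertex just before the first far cone point, or $v$ if there is none. For $u\in U$, define $u^\flat$ in the same way, as the vertex just after the last far cone point on a clean geodesic from $u$ to $x$, or as $u$. Between $x$ and $v^\flat$, the part following the last cone point stays in $G$ and starts within distance $A+C$ of $x$. The symmetric statement holds for $u^\flat$. Hence
\begin{equation}\label{Flat}
d_0(u^\flat,x)\leq d(u^\flat,x)+A_1,\qquad d_0(x,v^\flat)\leq d(x,v^\flat)+A_1 .
\end{equation}
We claim that
\begin{equation}\label{Claim}
e_0(u^\flat,x,v^\flat)\geq2A_1+1\qquad(u\in U,\ v\in V).
\end{equation}

Suppose that this fails for some $u$ and $v$. Let $\sigma\ni u^\flat$ and $\tau\ni v^\flat$ be the far tubes used above, when they exist. No point $y$ of a far tube satisfies both $e_0(u^\flat,y,x)\leq C$ and $e_0(x,y,v^\flat)\leq C$, because this would give
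\[e_0(u^\flat,x,v^\flat)\geq D_0(x,y)-2C>2A_1+1.\]
Taking $y=u^\flat$ or $y=v^\flat$, we see that $\sigma\neq\tau$, that $\sigma$ does not separate $x$ from $v^\flat$, and that $\tau$ does not separate $u^\flat$ from $x$.

If $\sigma$ exists, it follows that $d_\sigma(u,v^\flat)\geq95\theta$. If $\tau$ exists, then $d_\tau(u,u^\flat)\leq\theta$. This holds by Proposition \ref{Tubes} (iv) when $\sigma$ exists, and because $u^\flat=u$ otherwise. So $d_\tau(u,x)\leq4\theta$ and $d_\tau(u,v)\geq94\theta$. In all cases, Corollary \ref{Geod} (i) gives
\[d(u,v)\geq d(u,u^\flat)+d(u^\flat,v^\flat)+d(v^\flat,v)-2C,\]
and therefore $e(u,x,v)\leq e(u^\flat,x,v^\flat)+2C$.

Now apply Corollary \ref{Geod} (iii) to $u^\flat,v^\flat,x$, and let $p,q$ be the resulting points. Using \eqref{Flat}, we get
\[d_0(u^\flat,p)+d_0(p,x)\leq d(u^\flat,x)+A_1+C\leq d(u^\flat,p)+d_0(p,x)+A_1+C .\]
So $d_0(u^\flat,p)\leq d(u^\flat,p)+A_1+C$, and the same holds for the pair $(q,v^\flat)$. Hence $d_0(u^\flat,v^\flat)\leq d(u^\flat,v^\flat)+2A_1+2C$. Since $d\leq d_0$, we obtain
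\[e(u,x,v)\leq e_0(u^\flat,x,v^\flat)+2A_1+4C\leq4A_1+4C<H.\]
This contradiction proves \eqref{Claim}.

Let $x'$ be the join, in the lattice $(G,\preceq)$, of $x-A_1$ and of the elements $u^\flat-d_0(u^\flat,x)+A_1+1$ for $u\in U$. All these elements are below $x+A_1+1$, so the join exists and lies between $x-A_1$ and $x+A_1+1$. By construction, $d_0(u^\flat,x')\leq d_0(u^\flat,x)-A_1-1$. By \eqref{Claim}, the elements being joined are all below $v^\flat+d_0(x,v^\flat)-A_1$, so $d_0(x',v^\flat)\leq d_0(x,v^\flat)-A_1$. In view of \eqref{Flat}, we can take $\mu=1$ and $\nu=0$.
\end{proof}

\begin{lemma}\label{Stable}
For every $k$ there is $R_k$ with the following property. If $x\in G$, $u,v\in P$ and $e(u,x,v)\leq k$, then there is $y\in P$ with $D(x,y)\leq R_k$ and $e(u,y,v)=0$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $k$. If $v$ is a shift of $u$, take $y=u$. Otherwise, replace $u$ and $v$ by the first and last vertices in $G$ of a geodesic between them. This increases the defect by at most $2$. Let $p,q$ be given by Corollary \ref{Geod} (iii). Then $e(p,x,q)\leq k+2+2C$.

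We show that $d_0(p,x)-d(p,x)$ is bounded. Take a clean geodesic from $p$ to $x$. Let $w$ be the vertex just after one of its cone points, and let $\tau$ be the corresponding tube. By Lemma \ref{Clean} (i), the tube $\tau$ separates $x$ from $q$, or $p$ from $q$. In the first case $e(x,w,q)\leq C$, which gives $e(p,x,q)\geq D(x,w)-C$. So $\tau$ is at bounded distance from $x$. In the second case
\[d_0(p,w)+d_0(w,q)\leq d_0(p,q)+C=d(p,q)+C\leq d(p,w)+d_0(w,q)+C,\]
so $d_0(p,w)\leq d(p,w)+C$. Let $w$ now be the last vertex of the second kind, or $p$ if there is none. After $w$, the geodesic stays in $G$ until it is at bounded distance from $x$. Hence $d_0(w,x)-d(w,x)$ is bounded, and so is $d_0(p,x)-d(p,x)$.

Symmetrically, $d_0(x,q)-d(x,q)$ is bounded. So $k'=e_0(p,x,q)$ is bounded. Shift $x$ and $q$ so that $d_0(p,x)=d_0(p,q)=0$. Then $d_0(x,q)=k'$. The meet $y=x\wedge q$ in $(G,\preceq)$ satisfies $x-k'\preceq y\preceq x$ and $p\preceq y\preceq q$. Since $d(p,q)=0$, we get $e(p,y,q)=0$, and therefore $e(u,y,v)=0$.
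\end{proof}

\begin{proof}[Proof of Proposition \ref{Finite}]
\fbox{Bounded distance to $G$:} Let $\xi\in L$, and choose $x\in G$ minimising $h=D(\xi,x)$. Suppose that $h\geq H+4R+2$. Let $U'$ and $V'$ be the sets of points $u$ and $v$ of $P$ that realise the two maxima in \eqref{Tight} up to an error of at most $2R$. Since $d(u,v)\leq d(u,\xi)+d(\xi,v)$, we have $e(u,x,v)\geq h-4R$ for $u\in U'$ and $v\in V'$. Replace each cone point of $U'$ by the next vertex on a geodesic from it to $x$, and each cone point of $V'$ by the previous vertex on a geodesic from $x$ to it. We obtain sets $U,V\subset G$ to which Lemma \ref{Descent} applies, and its conclusion also holds for $U'$ and $V'$.

Hence $d(u,x')-d(u,\xi)\leq d(\xi,x)-\mu$ for $u\in U'$. The same inequality holds for $u\notin U'$, because then
\[d(u,x')-d(u,\xi)\leq d(u,x)+R-d(u,\xi)\leq d(\xi,x)-R.\]
By \eqref{Tight}, we get $d(\xi,x')\leq d(\xi,x)-\mu$. Similarly $d(x',\xi)\leq d(x,\xi)-\nu$. This contradicts the choice of $x$. So every element of $L$ lies in an interval $[x,x+h_0]$ with $x\in G$ and $h_0=H+4R+2$.

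\noindent\fbox{Finite intervals:} Fix $x\in G$ and $k\geq1$. Every element of $[x,x+k]$ is a join of elements $u\vee x$, with $u\in P$ and $u\leq x+k$. It suffices to show that there are finitely many such elements $u\vee x$. We may assume that $u\not\leq x$, so that $1\leq d(u,x)\leq k$. Let $Y$ be a finite set of representatives, modulo shifts, of the ball of radius $R_k$ around $x$ in $P$. We claim that, for $v\in P$ with $v\geq x$,
\[u\leq v\iff d(u,y)+d(y,v)\leq0\ \text{ for some }y\in Y.\]
The right-hand side implies the left-hand side by the triangle inequality. Conversely, let $u\leq v$. If $e(u,x,v)\leq k$, we apply Lemma \ref{Stable}. Otherwise, move a point $v'$ along a geodesic from $x$ to $v$. The integer $e(u,x,v')$ starts at $0$ and changes by at most $1$ at each step, so it equals $k$ for some $v'$. Lemma \ref{Stable}, applied to $u,x,v'$, gives $y\in Y$ with
\[d(u,y)+d(y,v)\leq d(u,v')+d(v',v)=d(u,x)+d(x,v)-k\leq0 .\]
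This proves the claim. So $u\vee x$ is determined by the integers $d(u,y)$, $y\in Y$, and these are bounded independently of $u$. Hence $[x,x+k]$ is finite, and therefore all intervals of $L$ are finite. Since $G$ acts transitively on itself, the first part now shows that there are finitely many orbits.

\noindent\fbox{Freeness:} For $k$ large, the stabiliser of $\xi\in L$ acts freely on the finite non-empty set $G\cap[\xi,\xi+k]$. It is therefore finite, and it is trivial because $G$ is torsion-free.
\end{proof}

\subsection{The link of the cone point and the end of the proof}\label{SecEnd}

By Proposition \ref{Finite} and Lemma \ref{LatticeTable}, we have a connected table $T=T(L)$ with group $G$. Let $o$ be the orbit of $c$. The part of $\Lambda(T)$ formed by the arrows with source $o$ is the comparability graph of the open interval $(c,c+1)$ of $L$. This interval contains the elements $q_ja$.

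\begin{lemma}\label{Link}
The distance between $q_ja$ and $q_{j'}a$ in the link is at least $|j-j'|/(12N)$.
\end{lemma}

\begin{proof}
Let $\tau=\tau_1$. Extend $\pi_\tau$ to the cone points of each tube $\tau'\neq\tau$, using the value at a fixed point of $\tau'$. Let $\xi\in(c,c+1)$. Choose $u_\xi\in P$ with $u_\xi\leq\xi$ and $u_\xi\not\leq c$, taking $u_\xi=\xi$ if $\xi\in P$. Choose $v_\xi\in P$ with $v_\xi\geq\xi$ and $v_\xi\not\geq c+1$. Neither of these points is a shift of $c$.

Let $\xi\leq\xi'$ in $(c,c+1)$, and put $u=u_\xi$ and $v=v_{\xi'}$. We have $d(u,c)\geq1$, $d(c,v)\geq0$ and $d(u,v)\leq0$. So no geodesic from $u$ to $v$ passes through $c$. Apply Corollary \ref{Geod} (ii) to the first and last vertices in $G$ of such a geodesic, and use Proposition \ref{Tubes} (iii). We get
\[|\pi_\tau(u_\xi)-\pi_\tau(v_{\xi'})|\leq5NS+2\theta\leq6NS .\]
(If the geodesic has no vertex in $G$, the left-hand side is $0$.) The same bound holds with $\xi'$ in place of $\xi$. Hence $\xi\mapsto\pi_\tau(u_\xi)$ changes by at most $12NS$ along each edge of the link. Its value at $q_ja$ is $i_j+1$, and $|i_j-i_{j'}|\geq|j-j'|S$.
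\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $j\neq j'$, let $g=q_ja\,q_{j'}^{-1}$. We have
\[c<q_ja=gq_{j'}<gc<gq_{j'}a=q_ja^2<c+1 .\]
So $f=(c,gc)$ is a proper loop of $T$ at $o$. Its end $f$ is adjacent to $q_ja$ in the link. Translating by $g^{-1}$, we get $f^*=(c,g^{-1}c+1)$ and $c<q_{j'}a<g^{-1}c+1$. So its end $f^*$ is adjacent to $q_{j'}a$.

Let $r=5^8$. By \eqref{ChoiceK}, there are $4r$ indices in $\{1,\dots,K\}$ which pairwise differ by at least $144N$. Grouping them in pairs $(j,j')$, we obtain loops $f_1,\dots,f_{2r}$. By Lemma \ref{Link}, their ends are pairwise at distance at least $10$.

Each $f_i$ is represented by a pair of elements of $P$ along which $\ell$ increases by $1$, and each $f_i^*$ by a pair along which $\ell$ increases by $N-1\geq2$. As $\ell$ is increasing on $P$, no $f_i^*$ is a factor of an $f_j$. The table $T$ thus satisfies the hypotheses of Theorem \ref{Reduction}, which gives the required monoids.
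\end{proof}

\end{document}
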